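\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\sph{\mathbb{S}}
\def\Sg{\Sigma}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\vp{\varphi}
\def\Div{{\rm div}}

\begin{document}

\title[Stable symmetric hypersurfaces in Gauss space]{Stable symmetric hypersurfaces in Gauss space\\ which are not cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we consider the Gaussian isoperimetric problem among centrally symmetric sets, whose solutions are conjectured to be round cylinders and their complements. We show that the stable version of this conjecture is false in every dimension at least three: there are smooth, symmetric, weakly stable sets which are not cylinders, and which are neither convex nor complements of convex sets. We also prove that these sets are strict $L^1$-local minimizers, up to rotation.
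\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Sudakov-Tsirelson \cite{ST} and Borell \cite{Bo}, half-spaces have the least Gaussian perimeter among sets of given Gaussian volume. Barthe \cite{Ba} asked what replaces half-spaces when the competitors are required to be symmetric. Throughout, a set $E\subset\rr^{n+1}$ is called \emph{symmetric} if $E=-E$. The symmetric Gaussian isoperimetric conjecture, stated by Heilman \cite[Conjecture 1.3]{He}, predicts that every minimizer is, up to rotation, a round cylinder $B^k_r\times\rr^{n+1-k}$, $1\le k\le n+1$, or the complement of one.

The stationary points of the problem are bounded by $\la$-hypersurfaces \cite{CW}, that is, by solutions of
\begin{equation}\label{lambda}
H-\<X,\nu\>=\la,\qquad \la\in\rr.
\end{equation}
A symmetric stationary set is called weakly stable if the second variation of the Gaussian perimeter is nonnegative under symmetric volume-preserving variations. In several isoperimetric problems, stability alone already forces the expected shapes. This is the content of the theorem of Barbosa-do Carmo \cite{BdC} in Euclidean space. In Gauss space without symmetry, McGonagle-Ross \cite{MR} showed that the only stable hypersurfaces are hyperplanes. For the analogous problem on the sphere with antipodal symmetry, we refer to Ritor\'e-Ros \cite{RR} and Viana \cite{Vi}.

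The second variation is also a main tool in the work on the symmetric conjecture. Heilman \cite{He} used it to show that a minimizer which is convex, or has convex complement, is bounded by a round cylinder under certain integral curvature conditions. Barchiesi-Julin \cite{BJ} proved that slabs are the minimizers when the Gaussian measure is close to one. La Manna \cite{LM} proved that centered balls of radius less than $\sqrt{n+2}$ are $L^1$-local minimizers. Very recently, Milman \cite{Mi} proved the conjecture in the plane, using results of Barchiesi-Cagnetti-Julin \cite{BCJ}. Noncircular symmetric solutions of \eqref{lambda} do exist in the plane, by Chang \cite{Ch}, and the decisive step in \cite{Mi} is that all closed embedded ones are unstable.

These works lead to the question whether the conjecture can be reduced to a classification in higher dimensions too: \emph{is every smooth, symmetric, weakly stable set a round cylinder or the complement of one?} We answer it in the negative in every dimension at least three.

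\begin{theorem}[{\bf Theorem \ref{thm-stable}}]\label{thm1}
Let $n\ge2$. For every sufficiently small $\la>0$ there is a smooth, even, positive function $u_\la$ on $\rr$ with $u_\la''>0$ such that
\[
E_\la=\{(x,y)\in\rr^n\times\rr:\ |x|<u_\la(y)\}
\]
is bounded by a $\la$-hypersurface and is weakly stable. Among symmetric volume-preserving variations, the second variation vanishes only on infinitesimal rotations.
\end{theorem}

The boundary of $E_\la$ has the shape of a hyperboloid of one sheet, with principal curvatures of both signs at every point. Non-convex rotational $\la$-hypersurfaces diffeomorphic to a cylinder have been constructed by Cheng-Lai-Wei \cite{CLW} by a shooting method, and the new point here is stability. We carry out a shooting argument of our own, because we need the expansion
\begin{equation}\label{expansion}
u_\la(y)=r_\la+\frac{\la}{4}(y^2-1)+o(\la),\qquad \frac{n-1}{r_\la}-r_\la=\la,
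\end{equation}
together with bounds which hold up to infinity.

The proof of Theorem \ref{thm1} follows the principle of exchange of stability of Crandall-Rabinowitz \cite{CR}. The cylinder of radius $r_\la$ becomes unstable in the direction $y^2-1$ as $\la$ becomes positive. The third Gaussian moment of $y^2-1$ is not zero, and the lost stability passes to the branch \eqref{expansion}. Since $u_\la-r_\la$ is unbounded, we argue directly instead of applying an abstract bifurcation theorem. The non-rotational variations are controlled by the normal components of linear vector fields, which were used as test functions in \cite{Mi}.

Our second result says that $E_\la$ is an actual local minimizer. Let $V$ and $P$ be the Gaussian volume and perimeter, and set
\[
\alpha(F)=\min_{O\in O(n+1)}V(F\triangle OE_\la).
\]

\begin{theorem}[{\bf Theorem \ref{thm-local}}]\label{thm2}
Let $E_\la$ be as in Theorem \ref{thm1}. There exist $c,\delta>0$ such that
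\[
P(F)\ge P(E_\la)+c\,\alpha(F)^2
\]
for every symmetric set $F$ with $V(F)=V(E_\la)$ and $\alpha(F)<\delta$.
\end{theorem}

\begin{corollary}
In every dimension at least three, the symmetric Gaussian isoperimetric problem has uncountably many $L^1$-local minimizers, distinct up to rotation, which are not convex and do not have convex complement.
\end{corollary}

We do not decide the conjecture on global minimizers, and the sets $E_\la$ are not counterexamples to it (Remark \ref{rem-global}). Our results show that in a fixed dimension at least three, neither the conjecture nor the convexity hypothesis of \cite{He} can be derived from stability or local minimality alone.

\

The plan of the paper is the following. Section \ref{sec2} fixes the notation and records some formulas. In Section \ref{sec3} we construct $E_\la$ and prove \eqref{expansion}. Theorem \ref{thm1} is proved in Section \ref{sec4} and Theorem \ref{thm2} in Section \ref{sec5}.

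\section{Notations and Preliminaries}\label{sec2}

Write $X=(x,y)\in\rr^n\times\rr$, $m=n-1\ge1$ and $\varpi=e^{-|X|^2/2}$. We omit normalizing constants and put
\[
V(F)=\int_F\varpi\,dX,\qquad P(F)=\int_{\partial^*F}\varpi\,d\mathcal H^n,
\]
where $\partial^*F$ is the reduced boundary, and $P(F)=\infty$ if $F$ does not have locally finite perimeter.

Let $E$ have smooth boundary $\Sg$. We denote by $\nu$ the outward unit normal, by $A=d\nu$ the shape operator and by $H={\rm tr}A$ the mean curvature. We set
\[
s=\<X,\nu\>,\qquad d\mu=\varpi\,d\mathcal H^n|_\Sg .
\]
The set $E$ is stationary for $P$ at fixed $V$ if and only if $H=s+\la$ for a constant $\la$. In this case the second variation of $P$ along a volume-preserving variation with normal speed $f$ is (see \cite{MR})
\[
Q(f)=\int_\Sg\left(|\n f|^2-(1+|A|^2)f^2\right)d\mu .
\]
The associated Jacobi operator is $L=\mathcal L+1+|A|^2$, where $\mathcal Lf=\Delta f-\<X,\n f\>$. All hypersurfaces below are complete and have bounded curvature. Hence $C_c^\infty(\Sg)$ is dense in $H^1(\Sg,\mu)$, and $Q$ is continuous on this space.

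\begin{definition}
A symmetric stationary set is called weakly stable if $Q(f)\ge0$ for all $f\in H^1(\Sg,\mu)$ with $f(-X)=f(X)$ and $\int_\Sg f\,d\mu=0$.
\end{definition}

\begin{prop}\label{prop-linear}
On a $\la$-hypersurface we have $\mathcal LX=-X-\la\nu$. For every constant matrix $B$,
\begin{equation}\label{LB}
L\<BX,\nu\>=2\sum_{i=1}^n\<B\tau_i,A\tau_i\>-\la\<B\nu,\nu\>,
\end{equation}
where $\{\tau_i\}$ is an orthonormal tangent frame.
\end{prop}

Now let $E=\{|x|<u(y)\}$, and parametrize $\Sg$ by $X=(u(y)\omega,y)$ with $\omega\in\sph^m$. Set
\[
W=\sqrt{1+u'^2},\quad \sigma=\frac{u'}{W},\quad \kappa=\sigma'=\frac{u''}{W^3},\quad a=\frac1{uW},\quad \rho=u^me^{-(u^2+y^2)/2}.
\]
Then $\nu=(\omega,-u')/W$, $s=(u-yu')/W$ and $d\mu=\rho W\,dy\,d\omega$. The principal curvatures are $a$, with multiplicity $m$, and $-\kappa$. Thus
\begin{equation}\label{curv}
H=ma-\kappa,\qquad |A|^2=ma^2+\kappa^2,
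\end{equation}
and \eqref{lambda} reads
\begin{equation}\label{ode}
\frac{u''}{W^2}=yu'-u+\frac mu-\la W .
\end{equation}

\begin{prop}\label{prop-profile}
Along a solution of \eqref{ode},
\begin{equation}\label{profile}
H'=-\kappa\,(y+uu'),\qquad (\rho\kappa)'=-\frac{m}{u^2}\,\rho\,\sigma .
\end{equation}
\end{prop}

Both propositions are short computations, given in Appendix \ref{app}.

Finally, let $\vp(y)=y^2-1$ and let $\gamma$ be the standard Gaussian probability measure on $\rr$. We will use
\begin{equation}\label{moments}
\vp''-y\vp'+2\vp=0,\qquad \int\vp\,d\gamma=0,\qquad\int\vp^2d\gamma=2,\qquad\int\vp^3d\gamma=8 .
\end{equation}

\section{Rotational $\la$-hypersurfaces near the critical cylinder}\label{sec3}

For $\la\ge0$ let $r=r_\la$ be the positive constant solution of \eqref{ode}, so that
\[
\frac m{r^2}=1+\frac\la r,\qquad r_0=\sqrt m .
\]
Let $0\le\la\le\delta_0$ and $0<\ep\le\delta_0$, where $\delta_0=\delta_0(n)$ is small and will be decreased finitely many times. Let $u$ be the solution of \eqref{ode} with
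\[
u(0)=r-\ep,\qquad u'(0)=0 .
\]
It is an even function. Put $w=u-r$. Since $\frac mu=\frac mr-\frac{mw}{r^2}+\frac{mw^2}{r^2u}$, we have
\begin{equation}\label{w-eq}
w''-yw'+2w=-\frac\la rw+\frac{mw^2}{r^2u}-\la(W-1)+\sigma^2w'' .
\end{equation}
Equivalently, $v=w/\ep$ solves the linear problem
\begin{equation}\label{v-eq}
\frac{v''}{W^2}-\Big(y-\frac{\la u'}{W+1}\Big)v'+\Big(2+\frac\la r-\frac{mw}{r^2u}\Big)v=0,\qquad v(0)=-1,\quad v'(0)=0 .
\end{equation}
By continuous dependence, applied first to \eqref{ode} and then to \eqref{v-eq},
\begin{equation}\label{local-conv}
u\to\sqrt m\quad\text{and}\quad w/\ep\to\vp\quad\text{in }C^2_{\rm loc}(\rr)\quad\text{as }(\la,\ep)\to(0,0).
\end{equation}
In particular $\kappa/\ep\to2$ and $H\to\sqrt m$ locally uniformly. Let $[0,Y)$ be the largest interval on which $u$ exists and
\[
\kappa>0,\qquad H>0 .
\]
Then $Y\to\infty$ as $(\la,\ep)\to(0,0)$, and we may assume $Y>\max\{8,4\sqrt m\}$.

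\begin{lemma}\label{lem-basic}
If $\delta_0$ is small, then on $[0,Y)$
\begin{equation}\label{basic}
0\le\sigma\le\frac12,\qquad \frac m{u^2}\le2,\qquad 0<\kappa<\frac m{u(0)},\qquad \frac{\rho'}{\rho}\le1-y .
\end{equation}
Exactly one of the following alternatives holds:
\begin{itemize}
\item[(I)] $Y<\infty$ and $\kappa(Y)=0$;
\item[(II)] $Y<\infty$ and $H(Y)=0$;
\item[(III)] $Y=\infty$.
\end{itemize}
Each of {\rm(I)} and {\rm(II)} defines a relatively open set of parameters $(\la,\ep)$.
\end{lemma}

\begin{proof}
On $[0,Y)$ the function $u$ is convex and increasing. Let $y_0=4\sqrt m$. By \eqref{local-conv} we may assume $u(y_0)+\la\le2\sqrt m$. Convexity gives $u-yu'\le u(y_0)-y_0u'$ on $[0,Y)$, so
\[
0<H=s+\la\le u(y_0)-y_0\sigma+\la .
\]
Hence $\sigma\le\frac12$ and $u'\le1$. As $u\ge u(0)$ and $u(0)$ is close to $\sqrt m$, we have $m/u^2\le2$ and $m/u-u\le1$. Therefore $\rho'/\rho=u'(m/u-u)-y\le1-y$. The bound on $\kappa$ follows from \eqref{curv} and $H>0$.

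If $Y<\infty$, these bounds show that $u$ extends beyond $Y$. So $\kappa$ or $H$ vanishes at $Y$, and not both, since $\kappa+H=ma>0$. By \eqref{profile}, the one which vanishes has negative derivative at $Y$. Openness now follows from continuous dependence.
\end{proof}

We write $O^*(t)$ for a function bounded by $Ct(1+|y|)^C$, where $C$ depends only on $n$.

\begin{lemma}\label{lem-poly}
In cases {\rm(I)} and {\rm(III)} we have $|w|+|w'|+|w''|=O^*(\ep)$ on $[0,Y)$.
\end{lemma}

\begin{proof}
On $[0,8]$ this follows from \eqref{local-conv}. In both cases $\rho\kappa\to0$ as $y\to Y$; in case (III) this is because $\kappa$ is bounded and $\rho\le Ce^{-y^2/2}$. By \eqref{profile} and \eqref{basic},
\[
\kappa(y)\le2\int_y^Y\frac{\rho(t)}{\rho(y)}\,\sigma(t)\,dt .
\]
Let $S=\sup_{8\le y<Y}y^{-16}\sigma(y)$, which is finite. For $8\le y\le t<Y$ we have
\[
\frac{\rho(t)}{\rho(y)}\le e^{-y(t-y)/2},\qquad \Big(\frac ty\Big)^{16}\le e^{16(t-y)/y}\le e^{y(t-y)/4}.
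\]
It follows that $\sigma'(y)=\kappa(y)\le8Sy^{15}$. Integrating, we get $\sigma(y)\le\sigma(8)+\frac12Sy^{16}$, and so $S\le2\sigma(8)\le C\ep$. Thus $\sigma$ and $\kappa$ are $O^*(\ep)$. Since $W\le2$, the same is true of $w'$, $w''$ and $w$.
\end{proof}

\begin{prop}\label{prop-exist}
For every sufficiently small $\la>0$, equation \eqref{ode} has an even positive solution $u_\la$ on $\rr$ with $\kappa>0$ and $H>0$, which satisfies \eqref{basic} on $[0,\infty)$. Moreover, $w=u_\la-r_\la$ satisfies
\begin{equation}\label{asymp}
|w|+|w'|+|w''|=O^*(\la),\qquad \frac w\la\to\frac\vp4\quad\text{in }C^2_{\rm loc}(\rr)\ \text{ as }\la\to0 .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that (I) or (III) holds. Multiply \eqref{w-eq} by $\vp e^{-y^2/2}$ and integrate over $[0,Y)$. The left side gives
\[
b:=\lim_{y\to Y}e^{-y^2/2}(\vp w'-\vp'w).
\]
By Lemma \ref{lem-poly}, the last two terms of \eqref{w-eq} are $O^*(\la\ep^2+\ep^3)$, and dominated convergence applies to the first two. Using \eqref{local-conv} and \eqref{moments}, we obtain
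\begin{equation}\label{balance}
b=\sqrt{\frac{\pi}{2m}}\;\ep\,\big(8\ep-2\la+o(\la+\ep)\big)\qquad\text{as }(\la,\ep)\to(0,0).
\end{equation}
We now fix $\delta_0$ so that the term $o(\la+\ep)$ is at most $\la+\ep$ in absolute value.

We claim that $(\la,\ep)=(0,\delta_0)$ is of type (II). Otherwise $b>0$ by \eqref{balance}. But in case (III), $b=0$ by Lemma \ref{lem-poly}. In case (I), $w''(Y)=0$, so \eqref{w-eq} gives $Yw'-2w=-w^2/u$ at $Y$. Hence
\[
\vp w'-\vp'w=Y(Yw'-2w)-w'<0\quad\text{at }Y,
\]
and $b<0$. This proves the claim. By openness, $(\la,\delta_0)$ is of type (II) for all small $\la>0$.

Fix such a $\la$ and let $\ep\to0$. Then $u\to r$, and by \eqref{v-eq} the function $w/\ep$ converges in $C^2_{\rm loc}$ to the even solution $v_0$ of
\[
v_0''-yv_0'+(2+\la/r)v_0=0,\qquad v_0(0)=-1 .
\]
The even function $\psi=v_0''$ satisfies $\psi(0)>0$ and
\[
(e^{-y^2/2}\psi')'=-\frac\la re^{-y^2/2}\psi .
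\]
If $\psi\ge0$ on $[0,\infty)$, then $\psi'\le-ce^{y^2/2}$ on $[1,\infty)$ for some $c>0$, which is absurd. So $\psi(y_1)<0$ for some $y_1>0$. For small $\ep$ we then have $\kappa(y_1)<0$, while $H>0$ on $[0,y_1]$. Thus $(\la,\ep)$ is of type (I).

Since $(0,\delta_0]$ is connected, there is $\ep=\ep(\la)$ for which $(\la,\ep)$ is of type (III). Let $u_\la$ be the corresponding solution. For it $b=0$, so $|8\ep-2\la|\le\la+\ep$, and in particular $\ep\le\la$. Applying \eqref{balance} once more, we find $\ep(\la)/\la\to\frac14$. Now \eqref{asymp} follows from \eqref{local-conv} and Lemma \ref{lem-poly}.
\end{proof}

\section{Stability among symmetric sets}\label{sec4}

From now on $u=u_\la$, $E_\la=\{|x|<u(y)\}$ and $\Sg=\partial E_\la$. By \eqref{basic}, $|A|$ is bounded independently of $\la$. From \eqref{curv} and \eqref{asymp},
\[
|A|^2-1=\frac m{u^2}-1+O^*(\la^2)=\frac{\la-2w}{r}+O^*(\la^2).
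\]
Consequently,
\begin{equation}\label{A-exp}
|A|^2-1=O^*(\la),\qquad \frac{|A|^2-1}{\la}\to\frac1{\sqrt m}\Big(1-\frac\vp2\Big)\quad\text{locally uniformly as }\la\to0 .
\end{equation}

Put $d\bar\mu=\rho W\,dy$, so that $d\bar\mu\le C\,d\gamma$. If $\Theta$ is a spherical harmonic of degree $l$ on $\sph^m$ with unit $L^2$ norm and $f=f(y)$, then $Q(f\Theta)=Q_l(f)$, where
\[
Q_l(f)=\int_\rr\left[\frac{f'^2}{W^2}+\Big(\frac{l(l+m-1)}{u^2}-1-|A|^2\Big)f^2\right]d\bar\mu .
\]
We define $L_l$ by $L(f\Theta)=(L_lf)\Theta$. If $z$ and $f/z$ are smooth and $f/z$ has compact support, an integration by parts gives
\begin{equation}\label{ground}
Q_l(f)=\int_\rr\left[\frac{z^2}{W^2}\Big(\big(f/z\big)'\Big)^2-\big(f/z\big)^2zL_lz\right]d\bar\mu .
\end{equation}
The function $f\Theta$ is even in $X$ exactly when $f$ has the parity of $l$.

The normal components of the infinitesimal rotations are spanned by
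\[
k_i=y\nu_i-x_i\nu_{n+1}=k\,\omega_i\quad(1\le i\le n),\qquad k=\frac{y+uu'}{W}.
\]

\begin{prop}\label{prop-high}
Let $l\ge1$, and let $f\in H^1(\rr,\bar\mu)$ have the parity of $l$. Then $Q_l(f)\ge0$. If equality holds, then $f=0$, or $l=1$ and $f$ is a multiple of $k$.
\end{prop}

\begin{proof}
Formula \eqref{LB} with $B$ skew-symmetric gives $L_1k=0$. The function $k$ is odd, it is positive on $(0,\infty)$, and $k'(0)>0$. So $f/k$ is smooth for odd $f\in C_c^\infty(\rr)$, and \eqref{ground} applies with $z=k$. By density and Fatou's lemma,
\[
Q_1(f)\ge\int_{\rr\setminus\{0\}}\frac{k^2}{W^2}\Big(\big(f/k\big)'\Big)^2d\bar\mu
\]
for all odd $f\in H^1(\rr,\bar\mu)$. This settles the case $l=1$.

Next, let $B\ne0$ be a symmetric trace-free matrix on $\rr^n$, extended by zero to $\rr^{n+1}$. Then $\Theta=\<B\omega,\omega\>$ is a spherical harmonic of degree two, and $\<BX,\nu\>=z\Theta$ with $z=u/W>0$. The trace of $B$ over $T_\omega\sph^m$ is $-\Theta$. For the unit tangent $\tau$ of the meridian, $\<B\tau,\tau\>=\sigma^2\Theta$. Also $\<B\nu,\nu\>=\Theta/W^2$. Hence \eqref{LB} yields
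\[
L_2z=-2a-2\kappa\sigma^2-\frac{\la}{W^2}<0 .
\]
By \eqref{ground}, density and Fatou's lemma, $Q_2(f)>0$ for every $f\ne0$. Finally, $Q_l\ge Q_2$ for $l\ge2$.
\end{proof}

\begin{prop}\label{prop-zero}
If $\la>0$ is small, then $Q_0(f)>0$ for every even $f\in H^1(\rr,\bar\mu)$ with $f\neq0$ and $\int f\,d\bar\mu=0$.
\end{prop}

\begin{proof}
By \eqref{basic} and evenness, $(y^2-|y|)\rho\le-y\rho'$ on $\rr$. So for $f\in C^\infty_c(\rr)$,
\[
\int(y^2-|y|)f^2\rho\,dy\le\int(f^2+2yff')\rho\,dy .
\]
Since $1\le W\le2$, Young's inequality and density give
\begin{equation}\label{tight}
\int y^2f^2d\bar\mu\le C\int(f^2+f'^2)\,d\bar\mu\qquad\text{for }f\in H^1(\rr,\bar\mu),
\end{equation}
with $C$ independent of $\la$. In particular $H^1(\rr,\bar\mu)$ embeds compactly in $L^2(\rr,\bar\mu)$. Hence
\[
\theta_\la=\inf\Big\{Q_0(f):\ f\text{ even},\ \int f\,d\bar\mu=0,\ \int f^2d\bar\mu=1\Big\}
\]
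is attained by some $f_\la$. There is a constant $c_\la$ such that, for every even polynomial $\psi$,
\begin{equation}\label{EL}
-\int f_\la L_0\psi\,d\bar\mu=\theta_\la\int f_\la\psi\,d\bar\mu+c_\la\int\psi\,d\bar\mu .
\end{equation}

Assume that $\theta_\la\le0$ along a sequence $\la\to0$. Then the norms of $f_\la$ in $H^1(\rr,\bar\mu)$ are bounded. The density of $\bar\mu$ converges locally uniformly to a positive multiple of that of $\gamma$. After passing to a subsequence, $f_\la\to f_0$ locally uniformly and weakly in $H^1_{\rm loc}$. By \eqref{tight} no $L^2$ mass is lost at infinity. Thus $f_0$ is even and nonzero, and
\[
\int f_0\,d\gamma=0,\qquad\int f_0'^2\,d\gamma\le2\int f_0^2\,d\gamma .
\]
Expanding in Hermite polynomials, we see that $f_0$ is a nonzero multiple of $\vp$.

Take $\psi=1$ in \eqref{EL}. Since $f_\la$ has mean zero,
\[
c_\la\int d\bar\mu=-\int(|A|^2-1)f_\la\,d\bar\mu ,
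\]
so $c_\la=O(\la)$ by \eqref{A-exp}. As $\int\vp\,d\bar\mu\to0$, the choice $\psi=\vp$ gives
\begin{equation}\label{theta}
\frac{\theta_\la}\la\int f_\la\vp\,d\bar\mu=-\int f_\la\frac{L_0\vp}{\la}\,d\bar\mu+o(1).
\end{equation}
By Proposition \ref{prop-linear}, $\mathcal Ly=-y+\la\sigma$. Also $|\n y|^2=1-\sigma^2$. Therefore
\[
L_0\vp=(|A|^2-1)\vp-2\sigma^2+2\la y\sigma=(|A|^2-1)\vp+O^*(\la^2).
\]
By \eqref{A-exp}, $L_0\vp/\la=O^*(1)$. The Cauchy-Schwarz inequality and $d\bar\mu\le C\,d\gamma$ then show that the integrals in \eqref{theta} have uniformly small tails. Passing to the limit and using \eqref{moments}, we get
\[
\lim\frac{\theta_\la}{\la}=-\frac1{\sqrt m}\cdot\frac{\int(\vp^2-\frac12\vp^3)\,d\gamma}{\int\vp^2\,d\gamma}=\frac1{\sqrt m}>0 .
\]
This contradicts $\theta_\la\le0$.
\end{proof}

\begin{theorem}\label{thm-stable}
Let $n\ge2$ and let $\la>0$ be sufficiently small. If $f\in H^1(\Sg,\mu)$ is even and $\int_\Sg f\,d\mu=0$, then $Q(f)\ge0$, and equality implies $f\in{\rm span}\{k_1,\dots,k_n\}$. In particular, $E_\la$ is weakly stable.
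\end{theorem}

\begin{proof}
Expand $f=\sum f_{l,i}(y)\Theta_{l,i}(\omega)$ in orthonormal spherical harmonics, so that $Q(f)=\sum Q_l(f_{l,i})$. Each $f_{l,i}$ has the parity of $l$, and the coefficient with $l=0$ has mean zero with respect to $\bar\mu$. The assertion follows from Propositions \ref{prop-high} and \ref{prop-zero}.
\end{proof}

\begin{remark}
The example in one dimension does not produce an example in the next. On $\Sg\times\rr$, with new coordinate $t$, the function $t^2-1$ is even and has mean zero. Its second variation is a positive multiple of $\int_\Sg(1-|A|^2)\,d\mu$, which is negative for small $\la$ by \eqref{A-exp}.
\end{remark}

\section{Local minimality in $L^1$}\label{sec5}

In this section $\la$ is fixed as in Theorem \ref{thm-stable}, $E=E_\la$, and constants may depend on $E$. We use the penalization method of Cicalese-Leonardi \cite{CL} and Acerbi-Fusco-Morini \cite{AFM}. It gives information only on compact parts of $\Sg$. The rest is controlled by a relative energy of the kind used in \cite{FHLS}, together with a weighted inequality for sets.

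We will use the following consequence of the regularity theory for almost minimal boundaries (\cite{Ta}; see also \cite{CL,AFM}). Here ${\rm Per}$ is the Euclidean perimeter.

\begin{prop}\label{prop-reg}
Let $\Omega\subset\rr^{n+1}$ be open, and let $G_j\to E$ in $L^1_{\rm loc}(\Omega)$, where $\partial E$ is smooth. Suppose that for every compact $K\subset\Omega$ there are $C,\varrho_0>0$ such that
\begin{equation}\label{almost}
{\rm Per}(G_j;B_\varrho(X))\le{\rm Per}(G';B_\varrho(X))+C\varrho^{n+1}
\end{equation}
whenever $X\in K$, $\varrho<\varrho_0$ and $G'\triangle G_j\Subset B_\varrho(X)$. Then in each compact subset of $\Omega$ and for large $j$, the boundary of $G_j$ coincides with the normal graph of a function $h_j$ over a part of $\partial E$, and $h_j\to0$ locally in $C^1$.
\end{prop}

Let $d$ be the signed distance from $\Sg$, negative in $E$. The functions $u'$ and $u''$ are bounded, and $u\ge u(0)>0$. Hence there is $t_0\in(0,u(0)/4)$ with $4t_0\sup|A|\le1$ such that $(p,t)\mapsto p+t\nu(p)$ maps $\Sg\times(-2t_0,2t_0)$ diffeomorphically onto $\{|d|<2t_0\}$. The function $s=H-\la$ is bounded. So, uniformly in $U=\{|d|<t_0\}$,
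\begin{equation}\label{tube}
\<X,\n d\>=s+d,\qquad\Delta d=H-|A|^2d+O(d^2),\qquad\varpi\,dX=e^{O(|t|)}\,d\mu\,dt .
\end{equation}
Here $s,H,A$ are evaluated at $p$, and derivatives of $d$ are taken in $\rr^{n+1}$.

Let $g=\max\{-t_0,\min\{d,t_0\}\}$. Define the Lipschitz vector field
\[
Z=(1-d^2/t_0^2)\n d\quad\text{in }U,\qquad Z=0\quad\text{outside }U .
\]
Write $\Div_\varpi Z=\Div Z-\<X,Z\>$ and $\beta=\Div_\varpi Z-\la$. By \eqref{tube},
\begin{equation}\label{beta}
\beta=-\big(2t_0^{-2}+1+|A|^2\big)d+O(d^2)\ \text{ in }U,\qquad|\beta|\le C|g|\ \text{ a.e. in }\rr^{n+1}.
\end{equation}
For a set $G$ with $P(G)<\infty$ and outward normal $\nu_G$, put $J(G)=P(G)-\la V(G)$ and
\[
\mathcal E(G)=\int_{\partial^*G}(1-\<Z,\nu_G\>)\,\varpi\,d\mathcal H^n,\qquad D(G)=\int_{G\triangle E}|g|\,\varpi\,dX .
\]
Since $Z=\nu$ on $\Sg$, the divergence theorem on $G$ and on $E$ gives
\begin{equation}\label{calib}
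J(G)-J(E)=\mathcal E(G)+\int(1_G-1_E)\,\beta\,\varpi\,dX\ \ge\ \mathcal E(G)-CD(G).
\end{equation}

\begin{lemma}\label{lem-tail}
If $P(G)<\infty$ and $R\ge0$, then
\begin{align}
\int_{G\triangle E}|X|\,|g|\,\varpi\,dX&\le C\big(\mathcal E(G)+D(G)\big),\label{hardy}\\
V\big((G\triangle E)\setminus B_R\big)&\le C\,\mu\big(\Sg\cap\{|X|\ge R-t_0\}\big)^{1/2}D(G)^{1/2}+CD(G).\label{vol-tail}
\end{align}
\end{lemma}

\begin{proof}
Consider the bounded, locally Lipschitz vector field
\[
T=\frac{X-\<X,\n d\>Z}{\sqrt{1+|X|^2}},
\]
where the second term of the numerator is zero outside $U$. By \eqref{tube}, $\Div\,T$ is bounded, $\<T,X\>=|X|+O(1)$, and $\<T,\n d\>=O(d^2)$ in $U$. Therefore
\[
\Div_\varpi(gT)=-|X|g+O(|g|).
\]
The function $g$ vanishes on $\Sg$, and $(1_G-1_E)g=|g|$ on $G\triangle E$. So the divergence theorem gives
\[
\int_{G\triangle E}|X||g|\,\varpi\,dX\le CD(G)+\int_{\partial^*G}|g|\,|\<T,\nu_G\>|\,\varpi\,d\mathcal H^n .
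\]
It remains to show that $|g|\,|\<T,\nu_G\>|\le C(1-\<Z,\nu_G\>)$. Outside $U$ this is clear. In $U$, set $q=\<\n d,\nu_G\>$. Then
\[
|g|\,|\<T,\nu_G\>|\le C|d|\big(d^2+\sqrt{1-q^2}\big)\le C(d^2+1-q^2),
\]
while $1-\<Z,\nu_G\>\ge\max\{d^2/t_0^2,\ 1-|q|\}$. This proves \eqref{hardy}.

The part of $G\triangle E$ outside $U$ has Gaussian volume at most $D(G)/t_0$. For $p\in\Sg$, let $I_p=\{|t|<t_0:p+t\nu(p)\in G\triangle E\}$. Then $|I_p|^2\le4\int_{I_p}|t|\,dt$, so $\int_\Sg|I_p|^2d\mu\le CD(G)$. Now \eqref{vol-tail} follows from \eqref{tube} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm-local}
There exist $c,\delta>0$ such that $P(F)\ge P(E)+c\,\alpha(F)^2$ for every symmetric set $F$ with $V(F)=V(E)$ and $\alpha(F)<\delta$.
\end{theorem}

\begin{proof}
Suppose not. Then there are symmetric sets $F_j$ with
\[
V(F_j)=V(E),\qquad \alpha_j:=\alpha(F_j)\to0,\qquad P(F_j)<P(E)+\alpha_j^2/j .
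\]
The strict inequality forces $\alpha_j>0$.

\smallskip
\noindent{\it Step 1. Penalization.} Let $C_1=\|\Div_\varpi Z\|_\infty\ge\la$ and $\Lambda=4C_1+1$. By \eqref{calib} and rotation invariance, $P(G)\ge P(E)-C_1\alpha(G)$ for every $G$. Let $G_j$ minimize
\[
P(G)+\Lambda|V(G)-V(E)|+\Lambda|\alpha(G)-\alpha_j|
\]
among symmetric sets. A minimizer exists, because $P$ is lower semicontinuous and sets with bounded $P$ are precompact in $L^1(\varpi\,dX)$. Comparison with $F_j$ gives
\begin{equation}\label{compare}
P(G_j)+\Lambda|V(G_j)-V(E)|+\Lambda|\alpha(G_j)-\alpha_j|\le P(E)+\alpha_j^2/j .
\end{equation}
Hence $|\alpha(G_j)-\alpha_j|\le\frac14\alpha(G_j)+\alpha_j^2/j$, and so $\frac12\alpha_j\le\alpha(G_j)\le2\alpha_j$ for large $j$. After rotating $G_j$, we have $V(G_j\triangle E)\to0$.

We normalize the rotations as follows. Put
\[
M(G)=\int_G\frac{X\otimes X}{1+|X|^2}\,\varpi\,dX,\qquad\Psi_i=\frac{x_iy}{1+|X|^2}\quad(1\le i\le n).
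\]
By symmetry, $M(E)={\rm diag}(M_1,\dots,M_1,M_2)$. The divergence theorem for the field $\Psi_i(ye_i-x_ie_{n+1})$ gives
\begin{equation}\label{gap}
M_2-M_1=\int_\Sg\Psi_ik_i\,d\mu>0,
\end{equation}
since $yk>0$ for $y\ne0$. So $M_2$ is a simple eigenvalue of $M(E)$. As $M(G_j)\to M(E)$, further rotations tending to the identity make $e_{n+1}$ an eigenvector of $M(G_j)$. Then
\begin{equation}\label{gauge}
\int(1_{G_j}-1_E)\Psi_i\,\varpi\,dX=0\qquad(1\le i\le n).
\end{equation}

Let $\eta_j=(\mathcal E(G_j)+D(G_j))^{1/2}>0$. We have $D(G_j)\to0$, so $\eta_j\to0$ by \eqref{calib} and \eqref{compare}. By \eqref{vol-tail} with $R=0$, $\alpha_j\le2\alpha(G_j)\le C\eta_j$. Since $\Lambda\ge\la+1$, \eqref{compare} implies
\begin{equation}\label{small}
J(G_j)-J(E)+|V(G_j)-V(E)|\le o(\eta_j^2).
\end{equation}
Together with \eqref{calib}, this gives
\begin{equation}\label{vol}
|V(G_j)-V(E)|\le C\eta_j^2 .
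\end{equation}

\smallskip
\noindent{\it Step 2. Regularity.} Let $B$ be a ball of radius $\varrho$ whose closure does not contain the origin, and let $G'\triangle G_j\Subset B$. Making the corresponding change also in $-B$, we obtain a symmetric competitor. Hence
\[
P(G_j;B)\le P(G';B)+2\Lambda V(G'\triangle G_j),
\]
where $P(\cdot\,;B)$ is the Gaussian perimeter in $B$. Removing slightly smaller concentric balls from $G_j$ gives ${\rm Per}(G_j;B)\le C\varrho^n$, locally uniformly. Since $\varpi$ is smooth and positive, \eqref{almost} follows in $\Omega=\rr^{n+1}\setminus\{0\}$. So Proposition \ref{prop-reg} applies, and the functions $h_j$ are even.

The ball $B_{t_0}$ centered at the origin lies in $E\setminus U$, so ${\rm Per}(G_j;B_{t_0})\le C\mathcal E(G_j)$. By the relative isoperimetric inequality,
\begin{equation}\label{origin}
V\big((G_j\triangle E)\cap B_{t_0}\big)\le C\mathcal E(G_j)^{\frac{n+1}n}=o(\eta_j^2).
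\end{equation}

\smallskip
\noindent{\it Step 3. Linearization.} Fix a large $R$. Let $\Sg_R=\Sg\cap B_R$, and let $U_R$ be the part of $U$ lying over $\Sg_R$. Since $h_j\to0$ in $C^1(\Sg_R)$, the contributions of $U_R$ to $\mathcal E(G_j)$, to $D(G_j)$ and to the integral in \eqref{calib} are, up to factors $1+o(1)$,
\begin{gather*}
\int_{\Sg_R}\Big(\frac12|\n h_j|^2+\frac{h_j^2}{t_0^2}\Big)d\mu,\qquad\frac12\int_{\Sg_R}h_j^2\,d\mu,\\
-\frac12\int_{\Sg_R}\big(2t_0^{-2}+1+|A|^2\big)h_j^2\,d\mu,
\end{gather*}
respectively. For large $j$, the set $(G_j\triangle E)\setminus U_R$ lies in $B_{t_0}\cup\{|X|\ge R-t_0\}$. By \eqref{hardy}, \eqref{origin} and \eqref{beta}, its contributions to $D(G_j)$ and to the integral in \eqref{calib} are bounded in absolute value by $C\eta_j^2/R+o(\eta_j^2)$.

Thus $\limsup_j\|h_j/\eta_j\|_{H^1(\Sg_R,\mu)}$ is bounded independently of $R$. Along a subsequence, $h_j/\eta_j$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to an even function $f\in H^1(\Sg,\mu)$. We let $j\to\infty$ and then $R\to\infty$. Since the integrand of $\mathcal E$ is nonnegative, \eqref{calib} and \eqref{small} give
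\begin{equation}\label{limit}
\lim_j\frac{D(G_j)}{\eta_j^2}=\frac12\int_\Sg f^2d\mu,\qquad\frac12Q(f)\le\liminf_j\frac{J(G_j)-J(E)}{\eta_j^2}\le0 .
\end{equation}
In the same way, \eqref{vol-tail} and \eqref{origin} show that for every bounded continuous $\Psi$,
\[
\frac1{\eta_j}\int(1_{G_j}-1_E)\Psi\,\varpi\,dX\to\int_\Sg\Psi f\,d\mu .
\]
By \eqref{vol} and \eqref{gauge}, it follows that $\int_\Sg f\,d\mu=0$ and $\int_\Sg\Psi_if\,d\mu=0$ for all $i$.

By Theorem \ref{thm-stable}, $f$ is a linear combination of $k_1,\dots,k_n$. As $\int_\Sg\Psi_ik_{i'}\,d\mu=0$ for $i\ne i'$, \eqref{gap} forces $f=0$. Then $D(G_j)=o(\eta_j^2)$ by \eqref{limit}, and so $\mathcal E(G_j)=(1+o(1))\eta_j^2$. Now \eqref{calib} gives $J(G_j)-J(E)\ge(1+o(1))\eta_j^2$, which contradicts \eqref{small}.
\end{proof}

\begin{remark}\label{rem-global}
For small $\la$, $E_\la$ is not a global minimizer. As $\la\to0$, its volume and perimeter converge to those of $C_0=B^n_{\sqrt m}\times\rr$. The perimeter of $B^n_t\times\rr$ is proportional to $\ell(t)=t^me^{-t^2/2}$, which has its strict maximum at $\sqrt m$. Since $\ell(\sqrt m+t)>\ell(\sqrt m-t)$ for $0<t<\sqrt m$, the set $C_0$ has less than half of the total volume. It therefore has the same volume as the complement of $B^n_t\times\rr$ for some $t>\sqrt m$, and this complement has strictly smaller perimeter.
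\end{remark}

\appendix
\section{Proof of Propositions \ref{prop-linear} and \ref{prop-profile}}\label{app}

\noindent{\bf Proof of Proposition \ref{prop-linear}.}
Let $X^\top=X-s\nu$. From $\Delta X=-H\nu$ and $H=s+\la$ we get
\[
\mathcal LX=-H\nu-X^\top=-X-\la\nu .
\]
The Codazzi equation gives $\Delta\nu=\n H-|A|^2\nu$, and $\n H=\n s=AX^\top$. Hence $\mathcal L\nu=-|A|^2\nu$. By the product rule,
\[
\mathcal L\<BX,\nu\>=-\<BX,\nu\>-\la\<B\nu,\nu\>-|A|^2\<BX,\nu\>+2\sum_i\<B\tau_i,A\tau_i\>,
\]
which is \eqref{LB}. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop-profile}.}
Differentiating $s=(u-yu')/W$ and $a=1/(uW)$, we find
\[
s'=-\kappa(y+uu'),\qquad a'=-\frac{u'}{u}(a+\kappa).
\]
The first formula in \eqref{profile} follows from $H=s+\la$. Since $\kappa=ma-H$,
\[
\kappa'=\kappa\Big(y+uu'-\frac{mu'}{u}\Big)-\frac{mu'}{u}\,a=-\frac{\rho'}{\rho}\,\kappa-\frac m{u^2}\,\sigma ,
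\]
which is the second. \qed

\end{document}
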